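# Strong convergence and sharp asymptotics for the defocusing logarithmic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carles and Gallagher proved that the rescaled density of every nonzero solution with data in Σ converges weakly to a Gaussian. We prove that the convergence is strong in $L^1$ and in relative entropy, in every dimension and with no further assumption. We also obtain an expansion in $L^1$ with remainder $o(1/\ln t)$, and show that this remainder cannot be improved.

## 1. Results

Let $\lambda>0$, $d\ge1$ and $\Sigma=\{f\in H^1(\mathbb R^d): |x|f\in L^2\}$. Consider

$$i\partial_tu+\tfrac12\Delta u=\lambda u\ln|u|^2,\qquad u(0)=u_0\in\Sigma\setminus\{0\}.\tag{1}$$

By [CG, Theorem 1.5 and §2], there is a unique solution $u\in L^\infty_{\rm loc}(\mathbb R;\Sigma)\cap C(\mathbb R;L^2)$, and $u_0\mapsto u(t)$ is Lipschitz in $L^2$. The following quantities are conserved:

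$$M=\|u\|_2^2,\qquad P=\frac1{M\sqrt\lambda}\operatorname{Im}\int\bar u\nabla u,\qquad E=\tfrac12\|\nabla u\|_2^2+\lambda\int|u|^2\ln|u|^2 .$$

Let $\ddot\tau=2\lambda/\tau$, $\tau(0)=1$, $\dot\tau(0)=0$, so that $\tau\sim2t\sqrt{\lambda\ln t}$. For $t\ge0$ put

$$r=\frac{\tau}{\sqrt2},\qquad s=\sqrt{2\ln\tau}\sim\sqrt{2\ln t},\qquad \rho(t,y)=\frac{r^d}{M}|u(t,ry)|^2,$$

$$\Gamma(y)=\frac{e^{-|y|^2/2}}{(2\pi)^{d/2}},\qquad H(\rho)=\int\rho\ln\frac\rho\Gamma,\qquad K=\frac1{2\lambda M}\Big\|\Big(\nabla-i\frac{\dot\tau}\tau x\Big)u\Big\|_2^2 .$$

In the notation of [CG], $|v(t,y)|^2=(2\pi)^{d/2}\rho(t,\sqrt2y)$, and $\mathcal E=K+H(\rho)$ is their modified energy up to a constant factor. We write $W_p$ for the Wasserstein distances.

### Previous results

- Carles and Gallagher [CG, Theorem 1.7] proved that $\rho\rightharpoonup\Gamma$ weakly in $L^1$, with convergence of moments, hence in $W_2$. They obtained $\mathcal E\to0$ and strong convergence only for Gaussian data.
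- Ferriere [F] proved the sharp weak rate $W_1(\rho,\Gamma)=O((\ln t)^{-1/2})$. He deduced the rate $(\ln t)^{-(1-\delta)/2}$ in $W_{1+\delta}$ and in the Sobolev space $W^{-1+\delta,1}$, for $0<\delta<1$.
- Strong $L^1$ convergence for non-Gaussian data is stated as an open question in [C]. The 2026 account [CCF] quotes the same Wasserstein results, and I know of no stronger one.

### New results

**Theorem 1.** For every $u_0\in\Sigma\setminus\{0\}$ there is a real symmetric matrix $Q$, with

$$\operatorname{tr}Q=\frac{2E}{\lambda M}-2\ln M+d\ln(\pi e),\tag{2}$$

such that, as $t\to\infty$,

$$\mathcal R(t):=\Big\|\rho-\Gamma+\frac1sP\cdot\nabla\Gamma-\frac1{2s^2}Q:D^2\Gamma\Big\|_{L^1}=o\Big(\frac1{\ln t}\Big).\tag{3}$$

Moreover,

$$s^2H(\rho)\to\tfrac12|P|^2,\qquad s^4K\to\tfrac12|P|^2,\qquad s\,W_2(\rho,\Gamma)\to|P|.\tag{4}$$

In particular $\mathcal E=O(1/\ln t)$, and the convergence is strong, with

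$$\sqrt{\ln t}\;\|\rho-\Gamma\|_{L^1}\to|P|/\sqrt\pi .$$

If $P=0$, then $\ln t\,\|\rho-\Gamma\|_{L^1}\to\frac14\|Q:D^2\Gamma\|_{L^1}$.

**Theorem 2.** Let $\omega(t)>0$ tend to $0$. The set of $u_0$ for which $\mathcal R(t)=O(\omega(t)/\ln t)$ is meagre in $\Sigma$.

Section 7 extends Theorem 1 to a range of defocusing power perturbations.

### Method

The main step is a differential inequality for $W_2^2(\rho,\mu)$, where $\mu$ is an arbitrary density of bounded entropy (§3). Second derivatives of $W_2^2$ were used in [CCT] for damped Euler flows with Lipschitz velocity. Here there is no such regularity, and there is a quantum pressure. We instead test the mass–momentum tensor against convex functions of $(t,x)$ built from Brenier potentials, an idea related to Serre's compensated integrability [S].

Three choices of $\mu$ control the small scales of $\rho$ at each time (§4). The remaining scales are handled by duality with the Fokker–Planck equation (§5), in the spirit of [F].

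## 2. Preliminaries

Constants $C$ may depend on $d,\lambda,u_0$.

### Reductions

Replace $u$ by $c_0e^{-it\ln c_0^2}u(t/\lambda,x/\sqrt\lambda)$, where $c_0=M^{-1/2}\lambda^{-d/4}$, and replace $r$ by $\sqrt\lambda\,r(t/\lambda)$. This leaves $P$ unchanged, and also $\rho$ and $K$ as functions of $s$. We may thus assume that $\lambda=M=1$ and

$$\dot r=s,\qquad \dot s=1/r,\qquad r=r_0e^{s^2/2},$$

where $2r_0^2$ is the original $\lambda$. Formula (2) becomes $\operatorname{tr}Q=2E+d\ln(2\pi e r_0^2)$.

Next let $x_0=\int x|u_0|^2$ and write

$$u(t,x)=e^{i(P\cdot x-|P|^2t/2)}u^0(t,x-x_0-Pt).$$

Then $u^0$ is a solution whose momentum and centre of mass vanish at all times. With $c=(x_0+Pt)/r$, we have $\rho=\rho^0(\cdot-c)$, $E=E^0+\frac12|P|^2$, and

$$H(\rho)=H(\rho^0)+\tfrac12|c|^2,\quad W_2^2(\rho,\Gamma)=W_2^2(\rho^0,\Gamma)+|c|^2,\quad K=K^0+\tfrac12|P-sc|^2 .$$

Also $t/r=e^{-s^2/2}\int_0^se^{\sigma^2/2}d\sigma=s^{-1}+s^{-3}+O(s^{-5})$. By Taylor expansion of $\Gamma(\cdot-c)$ in $L^1$, Theorem 1 for $u^0$ implies it for $u$, with $Q=Q^0+P\otimes P$. **We therefore assume $P=x_0=0$ through §5.**

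### Conservation laws

Put $n=|u|^2$, $J=\operatorname{Im}(\bar u\nabla u)$ and $\Pi=\operatorname{Re}(\nabla u\otimes\nabla\bar u)$. Since $u\ln|u|^2\in L^\infty_{\rm loc}L^2$, the usual local conservation laws hold in distributions (see [CG, §5.3] for their rescaled form):

$$\partial_tn+\operatorname{div}J=0,\qquad \partial_tJ+\operatorname{div}\Pi+\nabla(n-\tfrac14\Delta n)=0.\tag{5}$$

The matrix $\mathbb A=\begin{pmatrix}n&J^T\\J&\Pi\end{pmatrix}$ is the real Gram matrix of $(u,-i\nabla u)$, so $\mathbb A\ge0$.

Let $A=(\nabla-isx/r)u$. Define $j=r^d\operatorname{Im}(\bar uA)$ and $S=r^d\operatorname{Re}(A\otimes\bar A)$, evaluated at $x=ry$. Then

$$\int\operatorname{tr}S=2K,\qquad |j|^2\le\rho\operatorname{tr}S,\qquad \int y\rho=\int j=0.$$

Primes denote $d/ds$, and $L=\Delta-y\cdot\nabla$. For smooth $\phi$ with bounded second and third derivatives, (5) and a cutoff argument give

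$$\begin{aligned}\Big(\int\phi\rho\Big)'&=\int\nabla\phi\cdot j,\\ \Big(\frac d{ds}+s\Big)\int\nabla\phi\cdot j&=\int D^2\phi:S+\int\rho L\phi+\frac1{4r^2}\int\nabla\Delta\phi\cdot\nabla\rho .\end{aligned}\tag{6}$$

For a probability density $f$, write $U(f)=\int f\ln f$ and $Z(f)=\frac12\int|y|^2f$. Thus $H=U+Z+\frac d2\ln2\pi$. For $Z=Z(\rho)$, equations (6) and conservation of energy read

$$Z''+sZ'+2Z=2K+d,\qquad \mathcal E=E+\tfrac d2\ln(2\pi r^2)-sZ'-(s^2-1)Z.\tag{7}$$

We recover the dissipation law of [CG]:

$$\mathcal E'=-2sK.\tag{8}$$

The functional $\int|u|^2\ln|u|^2$ is $L^2$-continuous on bounded subsets of $\Sigma$, because $\Sigma\subset L^{2-\epsilon}\cap L^{2+\epsilon}$ for small $\epsilon$. Hence $H(\rho)$ and $K=\mathcal E-H(\rho)$ are continuous in time.

The entropy inequality $\frac12Z(f)\le H(f)+\ln\int e^{|y|^2/4}\Gamma$ shows that

$$H(f)\le\mathcal E(0)\quad\Longrightarrow\quad Z(f)+|U(f)|\le C.\tag{9}$$

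This applies to $\rho$ at all times. Let $\mathcal I(f)=\int|\nabla f|^2/f$. From Cauchy–Schwarz and $|\nabla|u||\le|A|$ we get

$$\int|S|\le2K,\qquad\int(1+|y|)|j|+\frac1r\int|\nabla\rho|\le C\sqrt K,\qquad\mathcal I(n)\le8K.\tag{10}$$

### The Ornstein–Uhlenbeck semigroup

Let

$$T_a\phi(y)=e^{aL}\phi(y)=\int\phi\big(e^{-a}y+\sqrt{1-e^{-2a}}\,z\big)\Gamma(z)\,dz,\qquad T_a^*f=\Gamma\,T_a(f/\Gamma).$$

The formula gives $\nabla T_a=e^{-a}T_a\nabla$ and

$$\|D^kT_a\phi\|_\infty\le C_ke^{-ka}(1-e^{-2a})^{-k/2}\|\phi\|_\infty.\tag{11}$$

If $H(f)<\infty$ and $\delta=H(f)-H(T_a^*f)$, then $\delta\ge0$ and

$$W_2^2(f,T_a^*f)\le a\delta,\qquad\|f-T_{2a}^*f\|_1^2\le2\delta.\tag{12}$$

The first inequality holds because the squared $W_2$-speed of $a\mapsto T_a^*f$ is at most $-\frac d{da}H(T_a^*f)$ [OV]. For the second, put $h=f/\Gamma$. Jensen's inequality and the symmetry of $T_a$ give

$$\int h\ln(T_{2a}h)\,\Gamma\ge\int h\,T_a(\ln T_ah)\,\Gamma=H(T_a^*f).$$

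So the entropy of $f$ relative to $T_{2a}^*f$ is at most $\delta$, and the Csiszár–Kullback inequality applies.

### A dual bound for $W_2$

Let $\mathcal A$ be the set of smooth $\phi$ with $-\mathrm{Id}\le D^2\phi\le\mathrm{Id}$ and bounded higher derivatives. For centred probability densities with finite second moments,

$$W_2^2(f_1,f_2)\le4\sup_{\phi\in\mathcal A}\int\phi(f_1-f_2).\tag{13}$$

This is due to Rio for $d=1$ and to Bołbotowski and Bouchitté [BB] in general. Here is a short proof by Lasry–Lions regularization. For bounded continuous $g$, set

$$g_1(z)=\inf_x\{g(x)+\tfrac12|x-z|^2\},\qquad\phi(x)=\sup_z\{g_1(z)-|x-z|^2\}.$$

Then $g_1\le\phi\le g$, and $\phi+|x|^2$ is convex. Moreover

$$\phi(x)-|x|^2=\sup_z\{g_1(z)-\tfrac12|z|^2-\tfrac12|z-2x|^2\}$$

is concave, since the expression in braces is jointly concave. Thus the mollifications of $\phi/2$ lie in $\mathcal A$. Kantorovich duality, $\frac12W_2^2=\sup_g(\int g_1f_1-\int gf_2)$, gives (13).

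## 3. A transport inequality

### Making the pressure positive

Let $G_a$ be the kernel of $e^{a\Delta}$ and let $k=\int_0^\infty e^{-a}G_{1+a}\,da$. Then $k-\Delta k=G_1$. Since $|\nabla G_a|^2/G_a=\Delta G_a+\frac d{2a}G_a$, Cauchy–Schwarz gives $|\nabla k|^2\le(1+\frac d2)k^2$.

Put $n_a=G_a*n$, $\tilde n=k*n$ and

$$p=\tilde n-\tfrac14\Delta\tilde n=\tfrac34\tilde n+\tfrac14n_1=n_1+\tfrac34\Delta\tilde n.$$

Thus $p$ is a positive probability density, and $|\nabla\tilde n|\le C_d\,p$. We claim that

$$\int p\ln\tilde n\ge U(n)-18K.\tag{14}$$

Recall that $\partial_aU(n_a)=-\mathcal I(n_a)$ and that convolution decreases $\mathcal I$. By Jensen's inequality,

$$\int n_1\ln n_{1+a}\ge\int n_1\,(G_{a/2}*\ln n_{1+a/2})=U(n_{1+a/2})\ge U(n)-(1+\tfrac a2)\mathcal I(n).$$

Since $\ln\tilde n\ge\int_0^\infty e^{-a}\ln n_{1+a}\,da$, we obtain

$$\int p\ln\tilde n=\int n_1\ln\tilde n-\tfrac34\mathcal I(\tilde n)\ge U(n)-\tfrac94\mathcal I(n).$$

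Now (14) follows from (10).

### Convexity of the maximal correlation

Let $\mathcal C(f,\nu)=Z(f)+Z(\nu)-\frac12W_2^2(f,\nu)$. This is the maximum of $\int x\cdot z\,d\pi$ over couplings $\pi$ of $f$ and $\nu$.

**Lemma 3.** Let $\nu=e^V1_\Omega$ be a probability density, where $\Omega=\{|z|<R\}$, $V\in C^1(\mathbb R^d)$ and $|\nabla V|\le\Lambda$. Then $m(t)=\mathcal C(\tilde n(t),\nu)$ is continuous and satisfies, in distributions on $t>0$,

$$\ddot m\ge\frac{d+U(\rho)-U(\nu)-18K}{r+C_d\Lambda}.$$

**Proof.** *Step 1: potentials.* We have $\tilde n>0$. By the Brenier–McCann theorem [V, Chapter 2], there is a unique convex $\varphi_t$ with $\varphi_t(0)=0$ whose gradient pushes $\tilde n(t)$ to $\nu$. It is $R$-Lipschitz, and

$$m(t)=\int x\cdot\nabla\varphi_t\,\tilde n(t)=\int\varphi_t\tilde n(t)+\int\varphi_t^*\nu .$$

The Legendre transform $\varphi_t^*$ is nonnegative, finite on $\Omega$ and infinite outside $\overline\Omega$. Hence $\varphi_t(x)=\sup_{z\in\Omega}(x\cdot z-\varphi_t^*(z))$.

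Pointwise convergence of finite convex functions implies a.e. convergence of their gradients. By Arzelà–Ascoli and uniqueness, it follows that $\varphi_t\to\varphi_{t_0}$ locally uniformly as $t\to t_0$. For $z\in\Omega$, the convex function $\varphi_{t_0}(x)-x\cdot z$ is coercive, so also $\varphi_t^*(z)\to\varphi_{t_0}^*(z)$. In particular $m$ and

$$X(t)=-\int\nabla\varphi_t\cdot\nabla p(t)$$

are continuous.

*Step 2: $\ddot m\ge X$.* Fix $t_0$ and a small $\epsilon>0$. For $|t-t_0|\le\epsilon$, let $\psi_t$ be the affine interpolation in $t$ between $\varphi^*_{t_0-\epsilon}$ and $\varphi^*_{t_0+\epsilon}$. Set

$$\Phi(t,x)=\sup_{z\in\Omega}(x\cdot z-\psi_t(z)),\qquad g(t)=\int\Phi(t)\tilde n(t)+\int\psi_t\nu .$$

The function $\Phi$ is **jointly convex in $(t,x)$**. It is $R$-Lipschitz in $x$, and $-\psi_t(0)\le\Phi\le R|x|$. Being convex and lower semicontinuous in $t$, it is continuous up to $t_0\pm\epsilon$. Moreover $g\ge m$, with equality at $t_0\pm\epsilon$.

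Convolve (5) with $k$ and test against a space-time mollification $\Phi^\eta$ of $\Phi$. This is allowed on interior time intervals. Indeed, $\Phi^\eta$ and its time derivatives grow at most linearly in $x$, and its other derivatives are bounded. We get

$$\frac{d^2}{dt^2}\int\Phi^\eta\tilde n=\int D^2_{t,x}\Phi^\eta:(k*\mathbb A)-\int\nabla\Phi^\eta\cdot\nabla p\ge-\int\nabla\Phi^\eta\cdot\nabla p.$$

Let $\eta\to0$. Since $\int\psi_t\nu$ is affine in $t$, we have $\ddot g\ge-\int\nabla\Phi\cdot\nabla p$. Therefore

$$m(t_0+\epsilon)+m(t_0-\epsilon)-2m(t_0)\ge-\int_{t_0-\epsilon}^{t_0+\epsilon}(\epsilon-|t-t_0|)\int\nabla\Phi\cdot\nabla p\;dx\,dt.$$

For every $z\in\Omega$,

$$x\cdot z-\max_\pm\varphi^*_{t_0\pm\epsilon}(z)\le\Phi(t,x)\le\max_\pm\varphi_{t_0\pm\epsilon}(x).$$

By Step 1, for each $x$ we have $\Phi(t,x)\to\varphi_{t_0}(x)$ as $\epsilon\to0$, uniformly in $|t-t_0|\le\epsilon$. Dominated convergence for the gradients gives

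$$\liminf_{\epsilon\to0}\epsilon^{-2}\big(m(t_0+\epsilon)+m(t_0-\epsilon)-2m(t_0)\big)\ge X(t_0).$$

By Schwarz's criterion, a continuous function whose lower symmetric second derivative is everywhere nonnegative is convex. Applying this to $m$ minus a second primitive of $X$ gives $\ddot m\ge X$.

*Step 3: a lower bound for $X$.* Fix $t$ and let $D^2\varphi$ be the Alexandrov Hessian of $\varphi=\varphi_t$. The distribution $\Delta\varphi$ is a nonnegative measure with absolutely continuous part $\operatorname{tr}D^2\varphi$. Hence $X\ge\int p\operatorname{tr}D^2\varphi$.

McCann's Monge–Ampère identity [V, Theorem 4.8] states that $\tilde n=e^{V(\nabla\varphi)}\det D^2\varphi$ a.e. Apply $\operatorname{tr}B\ge d+\ln\det B$ to $B=rD^2\varphi$. Using (14) and $U(\rho)=U(n)+d\ln r$, we find

$$\begin{aligned}rX&\ge d+d\ln r+\int p\ln\tilde n-\int p\,V(\nabla\varphi)\\&\ge d+U(\rho)-18K-U(\nu)+\tfrac14\int V(\nabla\varphi)\Delta\tilde n.\end{aligned}$$

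For a mollification $\varphi^\eta$ of $\varphi$, convexity gives

$$\Big|\int V(\nabla\varphi^\eta)\Delta\tilde n\Big|\le\Lambda\int\Delta\varphi^\eta\,|\nabla\tilde n|\le C_d\Lambda\int p\,\Delta\varphi^\eta=-C_d\Lambda\int\nabla\varphi^\eta\cdot\nabla p.$$

In the limit, $|\int V(\nabla\varphi)\Delta\tilde n|\le C_d\Lambda X$. The lemma follows. ∎

### The variational inequality

Let $\theta=s^2/2$. Square brackets denote evaluation at a given value of $\theta$. By (8), $d\mathcal E/d\theta=-2K$.

**Proposition 4.** Let $b\ge16$, let $\mu$ be a probability density with $H(\mu)\le\mathcal E(0)$, and let $0\le\chi\in C_c^\infty(b/2,b)$. Then

$$\int(\mathcal E-H(\mu))\chi\,d\theta\le N_\chi\sup_{\theta\in\operatorname{supp}\chi}\theta\,W_2^2(\rho[\theta],\mu)+21\int K\chi\,d\theta+Ce^{-b/5}\|\chi\|_{C^2},\tag{15}$$

where $C$ is independent of $b,\mu,\chi$, and

$$N_\chi=\int\Big((\partial_\theta\chi)_++|\partial_\theta^2\chi|+\frac3b(|\partial_\theta\chi|+\chi)\Big)d\theta .$$

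**Proof.** Put $\eta=e^{-b/4}$, so that $r\ge r_0\eta^{-2}$ for $\theta\ge b/2$. The density $\mu*\eta^{-d}k(\cdot/\eta)$ has a smooth $C/\eta$-Lipschitz logarithm. Let $\nu$ be its normalized restriction to a large enough ball. Since convolution decreases $U$, we can arrange

$$U(\nu)\le U(\mu)+\eta,\qquad W_2(\nu,\mu)\le C\eta.$$

Apply Lemma 3, noting that $\Lambda/r\le C\eta$. By (9) and the boundedness of $K$,

$$r\ddot m\ge d+U(\rho)-U(\mu)-18K-C\eta\qquad\text{for }\theta>b/2.$$

Set $Y=Z(\rho)+Z(\mu)-m/r$. We have $m/r=\mathcal C(r^d\tilde n(r\,\cdot),\nu)$ and $W_2(r^d\tilde n(r\,\cdot),\rho)\le C/r$. Hence

$$|Y-\tfrac12W_2^2(\rho,\mu)|\le C\eta.$$

Since $r\ddot m=(m/r)''+s(m/r)'+m/r$, the first identity in (7) yields

$$Y''+sY'+Y\le H(\mu)-H(\rho)+20K+C\eta=H(\mu)-\mathcal E+21K+C\eta.$$

The left side equals $2\theta\partial_\theta^2Y+(2\theta+1)\partial_\theta Y+Y$. Testing against $\chi\,d\theta$ gives

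$$\int(\mathcal E-H(\mu))\chi\le\int Y\big(2\theta(\partial_\theta\chi-\partial_\theta^2\chi)-3\partial_\theta\chi+\chi\big)+21\int K\chi+C\eta\int\chi.$$

Replacing $Y$ by $\frac12W_2^2(\rho,\mu)$ costs at most $Cb^2\eta\|\chi\|_{C^2}$. This proves (15). ∎

## 4. Two smoothing estimates

**Proposition 5.** There are $\kappa,C>0$ such that, for all $b\ge16$,

$$\mathcal E[b]\le C\sup_{b/2\le\theta\le b}W_2^2(\rho[\theta],\Gamma)+\frac Cb\mathcal E[b/2]+Ce^{-b/5},\tag{16}$$

$$K[b]+\big\|\rho[b]-T^*_{\kappa/b}\rho[b]\big\|_1^2\le\frac Cb\mathcal E[b/2]+Ce^{-b/5}.\tag{17}$$

**Proof.** *First choice: $\mu=\Gamma$.* Take $\chi=\chi_0(\theta/b)$, where $\chi_0\ge0$ is a fixed bump of integral one supported in $(1/2,1)$. Since $\mathcal E$ is nonincreasing, the left side of (15) is at least $b\,\mathcal E[b]$. Also $N_\chi\le C$ and $\int K\chi\le C\mathcal E[b/2]$. This gives (16).

*Second choice: $\mu=\rho[b]$.* For $0\le\ell\le b/2$ put

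$$f(\ell)=\mathcal E[b-\ell]-\mathcal E[b]=2\int_{b-\ell}^bK\,d\theta,\qquad F(\ell)=\int_0^\ell f.$$

The function $f$ is nonnegative and nondecreasing. We have $\rho'+\operatorname{div}j=0$ and $\int|j|^2/\rho\le2K$. So the $W_2$-speed of $\rho$ in the variable $s$ is at most $\sqrt{2K}$ [AGS, Theorem 8.3.1]. Since $ds=d\theta/\sqrt{2\theta}$, Cauchy–Schwarz gives

$$\theta\,W_2^2(\rho[\theta],\rho[b])\le\tfrac\ell2f(\ell)\qquad(b-\ell\le\theta\le b).\tag{18}$$

Let $4\le\ell\le b/2$. Choose $\chi$ supported in $(b-\ell,b)$, equal to $1$ on $[b-\ell+\sqrt\ell,\,b-\sqrt\ell]$, and monotone on each side, with $|\partial_\theta^i\chi|\le C\ell^{-i/2}$ for $i=1,2$. Then

$$N_\chi\le1+C\ell^{-1/2}+C\ell/b.$$

As $H(\rho[b])\le\mathcal E[b]$, the left side of (15) is at least $F(\ell)-2\sqrt\ell f(\ell)$. Using (18) and $\int K\chi\le f(\ell)/2$, we obtain

$$F(\ell)-\varepsilon\le w(\ell)\frac{dF}{d\ell},\qquad w(\ell)=\frac\ell2\Big(1+\frac C{\sqrt\ell}+\frac{C\ell}b\Big),\qquad\varepsilon=Ce^{-b/5}.$$

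Thus $(F(\ell)-\varepsilon)\exp(-\int_4^\ell1/w)$ is nondecreasing. Since $1/w\ge2/\ell-C\ell^{-3/2}-C/b$, we have $\int_4^{b/2}1/w\ge2\ln b-C$. Consequently

$$f(1)\le F(4)\le Cb^{-2}F(b/2)+\varepsilon\le\frac Cb\mathcal E[b/2]+\varepsilon.\tag{19}$$

*Third choice: $\mu=T^*_{\kappa/(2b)}\rho[b]$.* Put $\delta=H(\rho[b])-H(\mu)\ge0$. Let $\chi$ be a translate of a fixed bump of integral one, supported in $(b-1,b)$. On that interval, $\mathcal E-H(\mu)\ge K[b]+\delta$. By (12) and (18), we also have there

$$\theta\,W_2^2(\rho[\theta],\mu)\le f(1)+\kappa\delta.$$

So (15) gives

$$K[b]+\delta\le C_1\kappa\delta+Cf(1)+Ce^{-b/5},$$

with $C_1$ independent of $\kappa$ and $b$. Take $\kappa=1/(2C_1)$. Then (17) follows from (19) and the second inequality in (12). ∎

Estimate (16) and the $W_2$ convergence of [CG] already give $\mathcal E\to0$, and hence strong convergence. We now derive the expansion.

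## 5. Proof of Theorem 1

We return to the variable $s$. Since $\mathcal E$ is bounded, (17) gives

$$K(s)\le Cs^{-2}.\tag{20}$$

Define

$$\Xi(s)=\int y\otimes y\,\rho-\mathrm{Id},\qquad Q(s)=s^2\Xi+s\Xi'.$$

By (6), $\Xi'=\int(y\otimes j+j\otimes y)$ and $\Xi''+s\Xi'+2\Xi=2\int S$. Hence, by (10) and (20),

$$Q'=\Xi'+2s\int S,\qquad|Q'|\le C\sqrt K.\tag{21}$$

We use two classes of test functions:

$$\mathcal A_1=\mathcal A,\qquad\mathcal A_2=\{T_{2\kappa/s^2}\psi:\|\psi\|_\infty\le1\}.$$

The second class depends on $s$. The matrices $B_\phi=\int\phi\,D^2\Gamma=\int\Gamma D^2\phi$ are uniformly bounded on both classes.

**Lemma 6.** Fix $\sigma_0\ge1$ and $\beta\in\{1,2\}$. As $s\to\infty$,

$$\sup_{\phi\in\mathcal A_\beta}\Big|s^2\!\int\phi(\rho(s)-\Gamma)-\tfrac12B_\phi:Q(\sigma_0)\Big|\le C\int_{\sigma_0}^s\!\sqrt K\,d\sigma+Cs^\beta\sup_{[s/2,s]}\sqrt K+o(1),\tag{22}$$

with $C$ independent of $\sigma_0$.

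**Proof.** For $\sigma_0\le\sigma\le s$, put $q=\sigma/s$, $\phi_\sigma=T_{\ln(s/\sigma)}\phi$ and

$$N(\sigma)=\int\phi_\sigma\rho(\sigma)+\frac1\sigma\int\nabla\phi_\sigma\cdot j(\sigma).$$

We have $\sigma\partial_\sigma\phi_\sigma=-L\phi_\sigma$ and $\nabla L\phi+\nabla\phi=\nabla\Delta\phi-D^2\phi\,y$. So (6) gives

$$\frac{dN}{d\sigma}=\frac1\sigma\int D^2\phi_\sigma:S-\frac1{\sigma^2}\int(\nabla\Delta\phi_\sigma-D^2\phi_\sigma\,y)\cdot j+\frac1{4\sigma r^2}\int\nabla\Delta\phi_\sigma\cdot\nabla\rho .$$

By (10), (20), the bound $\sigma\le Cr$, and then (11),

$$\Big|\frac{dN}{d\sigma}\Big|\le C\frac{\sqrt K}{\sigma^2}\big(\|D^2\phi_\sigma\|_\infty+\|D^3\phi_\sigma\|_\infty\big)\le C\frac{\sqrt K}{s^2}h_\beta(q),$$

where $h_1=(1-q)^{-1/2}$ and $h_2=(1-q+s^{-2})^{-3/2}$. These weights are bounded for $\sigma\le s/2$, and $\int_{s/2}^sh_\beta\,d\sigma\le Cs^\beta$.

At the upper endpoint,

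$$s^2\Big|N(s)-\int\phi\rho(s)\Big|=s\Big|\int\nabla\phi\cdot j(s)\Big|\le Cs^\beta\sqrt{K(s)}.$$

For $\beta=1$ this uses $\int j=0$ and $|\nabla\phi(y)-\nabla\phi(0)|\le|y|$. For $\beta=2$ it uses $\|\nabla\phi\|_\infty\le Cs$.

At the lower endpoint, let $q=\sigma_0/s\le1/2$ and $g=q^{-2}\phi_{\sigma_0}$. By invariance of $\Gamma$,

$$s^2\Big(N(\sigma_0)-\int\phi\Gamma\Big)=\sigma_0^2\int g(\rho(\sigma_0)-\Gamma)+\sigma_0\int\nabla g\cdot j(\sigma_0).\tag{23}$$

We have $\|D^2g\|_\infty\le C$, $\|D^3g\|_\infty\le Cq$ and $\int\Gamma D^2g=B_\phi$. Thus

$$|D^2g(y)-B_\phi|\le C\min\{1,q(1+|y|)\}.$$

Affine functions contribute nothing to the right side of (23), since the solution is centred. By Taylor's formula and dominated convergence, we may replace $g$ there by $\frac12y\cdot B_\phi y$, with an error $o(1)$ uniform in $\phi$. The result is $\frac12B_\phi:Q(\sigma_0)$. Combining the three estimates proves (22). ∎

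We apply the lemma three times.

**First pass.** Take $\beta=1$ and $\sigma_0=1$. By (20), (22) and (13), $W_2^2(\rho,\Gamma)=O(s^{-2}\ln s)$. Then (16) gives $\mathcal E=O(s^{-2}\ln s)$, and (17) gives

$$K=O(s^{-4}\ln s).$$

In particular $\sqrt K$ is integrable. By (21), $Q(s)$ converges to a symmetric matrix $Q$.

**Second pass.** Now $s\sqrt K\to0$. In (22) with $\beta=1$, let $s\to\infty$ and then $\sigma_0\to\infty$. We obtain

$$\sup_{\phi\in\mathcal A_\beta}\Big|s^2\int\phi(\rho-\Gamma)-\tfrac12B_\phi:Q\Big|\to0\tag{24}$$

for $\beta=1$. For large $s$, let $\Gamma_s$ be the centred Gaussian with covariance $\mathrm{Id}+Q/s^2$. In $L^1((1+|y|^2)dy)$,

$$\Gamma_s=\Gamma+\frac1{2s^2}Q:D^2\Gamma+O(s^{-4}).$$

Subtracting from each $\phi$ its affine part at the origin, we deduce from (24) that $\sup_{\mathcal A}\int\phi(\rho-\Gamma_s)=o(s^{-2})$. By (13), $W_2(\rho,\Gamma_s)=o(s^{-1})$. Also $W_2(\Gamma_s,\Gamma)=O(s^{-2})$. Applying (16) and (17) again gives

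$$W_2(\rho,\Gamma)=o(s^{-1}),\quad\mathcal E=o(s^{-2}),\quad K=o(s^{-4}),\quad\|\rho-T^*_{2\kappa/s^2}\rho\|_1=o(s^{-2}).\tag{25}$$

This proves (4) for centred solutions.

**Third pass.** Now $s^2\sqrt K\to0$, so (24) also holds for $\beta=2$. Since $B_{T_a\psi}=e^{-2a}B_\psi$, taking the supremum over $\|\psi\|_\infty\le1$ yields

$$\Big\|T^*_{2\kappa/s^2}\rho-\Gamma-\frac1{2s^2}Q:D^2\Gamma\Big\|_1=o(s^{-2}).$$

Together with the last estimate in (25), this proves (3).

Finally, (7) gives

$$\operatorname{tr}Q(s)=s^2(2Z-d)+2sZ'=2E+d\ln(2\pi r_0^2)+2Z-2\mathcal E.$$

By (25), $2Z\to d$ and $\mathcal E\to0$. Hence $\operatorname{tr}Q=2E+d\ln(2\pi er_0^2)$, which is (2). ∎

## 6. Proof of Theorem 2

Choose a bounded radial $\psi$ with $\int\psi\,D^2\Gamma=2\,\mathrm{Id}$. By symmetry $\int\psi\nabla\Gamma=0$. Put

$$\Theta_t(u_0)=s^2\int\psi\,(\rho(t)-\Gamma),$$

and let $\Theta(u_0)$ be the right side of (2). Then

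$$|\Theta_t-\Theta|\le\|\psi\|_\infty\,s^2\mathcal R(t).$$

On $\Sigma\setminus\{0\}$, each $\Theta_t$ is continuous for the $L^2$ norm, and $\Theta$ is continuous for the $\Sigma$ norm. The set in Theorem 2 is therefore contained in the union of the relatively closed sets

$$\mathcal F_N=\{u_0\ne0:|\Theta_t(u_0)-\Theta(u_0)|\le N\omega(t)\text{ for all }t\ge N\},\qquad N\in\mathbb N.$$

Suppose that some $\mathcal F_N$ contains a ball of $\Sigma$, with centre $u_0$. Then $\Theta_t\to\Theta$ uniformly on that ball, so $\Theta$ is $L^2$-continuous there.

Take $g\in C_c^\infty$ with $\|g\|_2=1$, and set $u_{0,\ell}=u_0+\epsilon\ell^{-1}e^{i\ell x_1}g$. For a fixed small $\epsilon>0$ and all large $\ell$, these data lie in the ball. They converge to $u_0$ in $L^2$, and their masses and potential energies converge to those of $u_0$. However,

$$\|\nabla u_{0,\ell}\|_2^2\to\|\nabla u_0\|_2^2+\epsilon^2.$$

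Thus $\Theta(u_{0,\ell})\to\Theta(u_0)+\epsilon^2/(\lambda M)$, a contradiction. So every $\mathcal F_N$ is nowhere dense. ∎

## 7. Power perturbations

**Theorem 7.** Add $\lambda_1|u|^{2\alpha}u$ to the right side of (1), where $\lambda_1,\alpha>0$ and $(d-2)\alpha\le1$. Include the term $\mathcal V=\frac{\lambda_1}{\alpha+1}\int|u|^{2\alpha+2}$ in $E$. Then Theorem 1 holds for every nonzero solution in $L^\infty_{\rm loc}(\mathbb R;\Sigma)$ that conserves mass, momentum and energy.

Such solutions exist for all data in $\Sigma$ by [CG, Theorem 1.12].

**Proof.** The reductions of §2 change only the value of $\lambda_1$. By Sobolev embedding, the nonlinearity still lies in $L^\infty_{\rm loc}L^2$ and $\mathcal V$ is continuous in time. Hence (5) holds with the nonnegative matrix $\frac{\lambda_1\alpha}{\alpha+1}n^{\alpha+1}\mathrm{Id}$ added to $\Pi$. Make the corresponding addition to $S$, and set

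$$K_*=\tfrac12\int\operatorname{tr}S=K+\tfrac{d\alpha}2\mathcal V,\qquad\mathcal E=K+\mathcal V+H(\rho).$$

Then $\mathbb A\ge0$, and (6)–(10) hold with $K_*$ in place of $K$.

The identity $\mathcal E-H(\rho)=K$ is replaced by $C^{-1}K_*\le\mathcal E-H(\rho)\le CK_*$. This changes only the constant $21$ in (15) and the coefficient of $K[b]$ in the third choice of $\mu$ in §4. Neither value matters. The proof therefore gives (2), (3) and (25) with $K_*$ in place of $K$, and $K\le K_*$ gives (4). ∎
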